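\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}

\begin{document}

\title{B\"acklund classification of deformations of the reduced quasi-classical self-dual Yang--Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morozov's isospectral deformation of the reduced quasi-classical self-dual Yang--Mills equation is B\"acklund equivalent to the undeformed equation. We include it in a family of four-dimensional Lax-integrable equations with functional parameters, and classify this family up to B\"acklund transformations of any order and of any finite or infinite rank. The complete invariant is a two-dimensional projective structure or a three-dimensional Einstein--Weyl structure. In particular, we obtain deformations with a non-removable spectral parameter and a recursion operator whose B\"acklund classes depend on an arbitrary function. No B\"acklund transformation relates them to the undeformed equation or to the heavenly equations.
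\end{abstract}

\section{Introduction}

A Lax representation with a non-removable parameter gives access to most of the structures that make a nonlinear partial differential equation integrable. The theory of differential coverings \cite{KV} treats Lax representations, recursion operators and B\"acklund transformations on a common footing. In four independent variables, scalar equations with such representations are scarce, and a new example is usually certified by showing that it is not contact equivalent to the old ones.

Morozov \cite{M} shrank the symmetry algebra of the reduced quasi-classical self-dual Yang--Mills equation \cite{FK}
\begin{equation}\label{FKh}
u_{yz}=u_{tx}+u_yu_{xx}-u_xu_{xy}
\end{equation}
and obtained the equation
\begin{equation}\label{Mor}
u_{ty}=u_yu_{xz}-u_zu_{xy}+y\,u_{yz},
\end{equation}
together with an isospectral Lax representation and a recursion operator. Equations \eqref{FKh}, \eqref{Mor} and the Mart\'{\i}nez Alonso--Shabat equation \cite{MAS}
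\begin{equation}\label{MAS}
u_{ty}=u_yu_{xz}-u_zu_{xy}
\end{equation}
are pairwise contact inequivalent, yet B\"acklund transformations relate all three \cite{M,KM16}. The same happens for several three-dimensional equations \cite{KP,MP}. Kruglikov and Morozov found four-dimensional families with functional parameters \cite{KM15,KM16}, and further examples appear in \cite{BFKN,PS}.

This leaves the question whether a deformation can be new in the stronger sense that no B\"acklund transformation undoes it. Obstructions are known for two independent variables and coverings of finite rank, notably Igonin's fundamental algebras \cite{I,IM}. The transformations between \eqref{FKh}--\eqref{MAS}, however, have infinite rank and change the independent variables. We know of no earlier result that excludes such transformations between two integrable four-dimensional equations.

In this paper we solve the B\"acklund equivalence problem for the Lax-integrable equations of the form
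\begin{equation}\label{fam}
u_{ty}=u_yu_{xz}-u_zu_{xy}+a\,u_{yy}+b\,u_{yz}+c\,u_{zz}+e\,u_y,
\end{equation}
where $a,b,c,e$ are functions of $(t,y,z)$. Each has a \emph{background}, which is a projective surface when $c=0$ and an Einstein--Weyl space when $c\ne0$. We prove that \emph{two such equations are related by a B\"acklund transformation if and only if their backgrounds are locally isomorphic} (Theorem~\ref{main}). No restriction is placed on the order, the rank or the change of independent variables. Equations \eqref{FKh}--\eqref{MAS} and the whole functional family of \cite{KM16} lie in a single class, that of the flat projective plane. The other classes include one for each local analytic Lorentzian Einstein--Weyl geometry.

An explicit case is the following deformation of \eqref{Mor}:
\begin{equation}\label{Eh}
u_{ty}=u_yu_{xz}-u_zu_{xy}+y\,u_{yz}+h(y)\,u_{zz}.
\end{equation}
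For every $h$ it has an isospectral Lax representation with a non-removable parameter, and a recursion operator. For $h\neq0$ it is not B\"acklund equivalent to \eqref{FKh}, and two such equations are B\"acklund equivalent exactly when the functions $h$ agree up to an action of $GL_2(\R)$ (Theorem~\ref{explicit}). Finally, no equation \eqref{fam} is B\"acklund equivalent to a heavenly equation (Theorem~\ref{heav}).

The geometry behind \eqref{fam} is due to Calderbank, who built self-dual conformal structures from gauge fields with diffeomorphism gauge groups over Einstein--Weyl spaces \cite{C1} and projective surfaces \cite{C2}. Equations \eqref{fam} are potential forms of such gauge field equations. Our construction of transformations takes eigenfunctions as coordinates, as in \cite{M,KM16,KP,KSS}. The main new point is that the background survives every B\"acklund transformation. The proof adapts to coverings the growth estimates of the theory of modules over rings of differential operators \cite{Bj}.

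\section{Preliminaries}

All considerations are local, real and smooth, and there are four independent variables. The substitution $u\mapsto-u$ reverses the sign of the nonlinear terms in \eqref{FKh}--\eqref{Eh}. We use it without comment when quoting the literature.

\subsection{Differential coverings and Cartan forms}

Let $\E$ be an open subset of the infinite prolongation of a scalar equation of order $s$. Let $\ell$ be its linearization and $\sigma$ the symbol of $\ell$, assumed nowhere zero. A \emph{covering} of $\E$ is a manifold $\B$, locally $\E\times\R^l$ with \emph{rank} $l\le\infty$, equipped with commuting lifts $D_i$ of the total derivatives \cite{KV}. As usual, a smooth function depends locally on finitely many coordinates. The fields $D_i$ span the Cartan distribution $\C$.

A \emph{Cartan form} is a 1-form that vanishes on $\C$. An example is $d_vf=df-\sum D_i(f)\,dx^i$. Sections of $\C$ act on Cartan forms by Lie derivatives, and $D_id_v=d_vD_i$. The action is linear over functions in the section, so it extends to operators $P=\sum P^ID_I$. The symbol of $P$ is a polynomial in $\xi\in\C^*$. Neither the action nor the symbol depends on the choice of independent variables.

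Put $\theta=d_vu$, so that $\ell\theta=0$. Since $\B\to\E$ is a submersion, every linear relation among the covectors $D_I\theta$ at a point is a combination of the relations $D_J\ell\theta=0$. This has two consequences.
\begin{itemize}
\item[(A)] If $P\theta$ vanishes at a point, then $\sigma$ divides the symbol of $P$ at that point.
\item[(B)] At each point the covectors $D_I\theta$, $|I|\le k$, span a space of dimension
\[
H_s(k)=\binom{k+4}{4}-\binom{k+4-s}{4}=\frac{s}{6}\,k^3+O(k^2).
\]
\end{itemize}
We also use the standard construction of dispersionless coverings.
\begin{itemize}
\item[(C)] Let $V_i+v_i\p_q$, $i=1,2$, span an involutive distribution on $\B\times\R$, where $V_1,V_2\in\C$ are independent and may depend on $q$. Then the system $V_i(q)=v_i$ is compatible and defines a covering of $\B$. The fibre coordinates are $q$ and its derivatives along two coordinate directions transversal to $V_1,V_2$.
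\end{itemize}

\subsection{The notion of a B\"acklund transformation}\label{def}

Let $(\B,\C)$ cover open subsets of two equations $\E$ and $\tilde\E$, possibly with different independent variables. A tilde marks the objects of the second equation. We call $\B$ a \emph{B\"acklund transformation} if there are operators $P,\tilde P$ with
\begin{equation}\label{BT}
\eta:=P\theta=\tilde P\tilde\theta\ne0.
\end{equation}
Some condition of this kind is needed, because the product $\E\times_{\R^4}\tilde\E$ covers any two equations. Condition \eqref{BT} asks only for one linear relation between the variations of $u$ and those of $\tilde u$.

Suppose that, for some $k$, the spans of $\{D_I\theta\}_{|I|\le k}$ and $\{D_I\tilde\theta\}_{|I|\le k}$ meet nontrivially throughout an open set. On a smaller open set their intersection is a vector bundle, so \eqref{BT} holds there. This applies whenever the two spans lie in a space of dimension $H_s(k+k_0)+O(k^2)$ with $k_0$ fixed, since that number is less than $H_s(k)+H_{\tilde s}(k)$ for large $k$. Hence the definition includes all common coverings of finite rank. It also includes those whose fibres depend on functions of two variables, such as the transformations of \cite{M,KM16}.

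\section{Lax representations and backgrounds for equations \eqref{fam}}

\subsection{Lax representations}

We consider \eqref{fam} on the set $u_y\ne0$, and assume that $c$ vanishes either identically or nowhere. Put
\begin{align*}
X^0&=\p_t-a\,\p_y-\la\,\p_z+m\,\p_\la,\\
Y^0&=(b-\la)\,\p_y+c\,\p_z+n\,\p_\la,
\end{align*}
where
\begin{align*}
m&=b_t-a\,b_y-\la\,b_z+c\,a_z+(b-\la)(a_y-e),\\
n&=e\,c-c_t+a\,c_y+\la\,c_z.
\end{align*}
These expressions are chosen so that
\[
[X^0,Y^0]=e\,Y^0+W\p_\la,\qquad W=X^0(n)-Y^0(m)-e\,n.
\]
Replace $\p_t,\p_y,\p_z$ by total derivatives and set
\begin{equation}\label{XY}
X=X^0+u_zD_x,\qquad Y=Y^0+u_yD_x.
\end{equation}
If $F$ is the left side of \eqref{fam} minus the right side, then $X(u_y)-Y(u_z)=F+e\,u_y$. Therefore
\begin{equation}\label{comm}
[X,Y]=e\,Y+F\,D_x+W\p_\la.
\end{equation}
We call \eqref{fam} \emph{Lax-integrable} when $W=0$; Lemma~\ref{unique} below justifies the term. The equation is then the compatibility condition of $X(r)=Y(r)=0$. This representation is \emph{isospectral} when $m=n=0$.

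The transformations $(x,u)\mapsto(f,\;f_xu+zf_t+g)$, with $f,g$ functions of $(t,x)$ and $f_x\neq0$, preserve the form of \eqref{XY}. So every equation \eqref{fam} retains the infinite-dimensional ideal of the shrunk symmetry algebra of \cite{M}.

Here are the examples we need.
\begin{enumerate}
\item For \eqref{Eh} we have $m=n=0$, and the Lax representation is
\[
r_t=\la\,r_z-u_zr_x,\qquad (\la-y)\,r_y=h(y)\,r_z+u_yr_x.
\]
\item The family of \cite{KM16} has $b=c=0$ and $e=a_y$, so $m=n=0$.
\item The case $a=b=e=0$, $c=1$ is, up to renaming the variables, the four-dimensional universal hierarchy equation \cite{BP}.
\item Let $a=w-v_z$, $b=v_y$, $c=1$, $e=w_y$, and put $S=\p_t\p_y-a\p_y^2-b\p_y\p_z-\p_z^2$. Then $m=Sv+w_z$ and $n=w_y$. Hence $W=0$ for every solution of the Manakov--Santini system $Sv=0$, $Sw=w_y^2$. The solutions with $w=0$ give isospectral representations.
\end{enumerate}

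\subsection{Backgrounds}\label{back}

Let $W=0$. If $c\ne0$, let $N$ be the space of the variables $(t,y,z)$ and put
\[
\omega=(b-\la)(dz+\la\,dt)-c\,(dy+a\,dt).
\]
If $c=0$, then $n=0$, and $W=0$ means $m_y=0$. In this case let $N$ be the space of the variables $(t,z)$ and put $\omega=dz+\la\,dt$.

Let $\pi\colon\E\to N$ be the projection. The map $\la\mapsto[\omega]$ embeds $\hat N=N\times\mathbb{RP}^1$ in $PT^*N$ and sends $\la=\infty$ to $[dt]$. The distribution $\langle X,Y\rangle$ projects onto an involutive distribution $\LL$ of codimension two on $\hat N$, on which $\omega$ vanishes. Since $m$ and $n$ have degree at most one in $\la$, the fields $X/\la$ and $Y/\la$ extend to $\la=\infty$, where they equal $-D_z$ and $-D_y$. Thus both distributions extend to the section $\la=\infty$ and are tangent to it.

We call $(N,\hat N,\LL)$ the \emph{background}. A \emph{local isomorphism} of backgrounds is a diffeomorphism $\varphi$ between nonempty open subsets of $N$ and $\tilde N$ whose prolongation $\hat\varphi$ to $PT^*N$ carries $(\hat N,\LL)$ to the corresponding pair over $\tilde N$.

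For $c=0$ the leaves of $\LL$ are the solutions of
\begin{equation}\label{ode}
z''+m(t,z,-z')=0.
\end{equation}
This equation is affine in $z'$, so the background is a projective structure.

For $c\ne0$ the three coefficients of $\omega$ form a coframe. The planes $\ker\omega$ are the degenerate planes of the Lorentzian metric $(dz+b\,dt)^2-4c\,dt\,(dy+a\,dt)$. The distribution $\LL$ is given by $\omega=d\la-\Theta=0$, where
\[
\Theta=m\,dt+c^{-1}n\,(dz+\la\,dt)
\]
is quadratic in $\la$. The 2-form $T=d_N\omega+\Theta\wedge\omega_\la-\Theta_\la\wedge\omega$ is also quadratic in $\la$, and involutivity gives $T\wedge\omega=0$. These are five independent conditions on nine coefficients. Hence $T=(\chi+f\omega_\la)\wedge\omega$ for a 1-form $\chi$ and a function $f$ on $N$. Replacing $\Theta$ by $\Theta+\frac12f\omega$, which does not change $\LL$, gives $T=\chi\wedge\omega$. This is the structure equation of a torsion-free connection with values in $\mathfrak{sl}_2\oplus\R=\mathfrak{co}(2,1)$.

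So $\LL$ determines a Weyl connection, and its leaves project to totally geodesic null surfaces. By Cartan's theorem \cite{Ca}, such a two-parameter family of surfaces exists exactly for Einstein--Weyl structures. The background is therefore an Einstein--Weyl structure. Every analytic Lorentzian Einstein--Weyl structure comes locally from a solution of the Manakov--Santini system \cite{DFK}, so all of them occur in Example~4. They depend on four functions of two variables \cite{Ca}.

In both cases an isomorphism preserves a torsion-free connection or its projective class. The second-order system that defines isomorphisms is therefore of finite type: its differential consequences express the third derivatives of $\varphi$ as smooth functions of the 2-jet \cite{Ko}.

\subsection{Lax distributions and eigenfunctions in a covering}

The symbol of \eqref{fam} is the nondegenerate quadratic form
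\[
\sigma=\xi_y(\xi_t-a\xi_y+u_z\xi_x)-\xi_z\,\upsilon,\qquad \upsilon=b\xi_y+c\xi_z+u_y\xi_x.
\]
A plane in $\C$ is \emph{null} if $\sigma$ vanishes on its annihilator. The null planes form two rulings. The first consists of the projections $\Pi_\la$ of $\langle X,Y\rangle$ to $\C$. The planes of the second are spanned by
\[
U=D_t+q\,D_y+(u_z+\mu u_y)D_x,\qquad V=D_z+\mu D_y,
\]
where $\mu$ is the parameter and $q=\mu b-a-\mu^2c$.

Let $\hat\C=\C\oplus\langle\p_\nu\rangle$ on an open subset of $\B\times\R$, with fibre coordinate $\nu$. A \emph{Lax distribution} is an involutive rank two subbundle of $\hat\C$ that projects onto null planes depending immersively on $\nu$. The first half of the next proof is the argument for the uniqueness of the normal lift in \cite{CK}.

\begin{lemma}\label{unique}
A Lax distribution on a covering of \eqref{fam} can exist only where $W=0$. After a change of the fibre coordinate it equals $\langle X,Y\rangle$.
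\end{lemma}

\begin{proof}
Suppose that its planes belong to the first ruling. Take $\la$ as the fibre coordinate, and take generators $X+M_1\p_\la$ and $Y+M_2\p_\la$. Modulo $\p_\la$, their bracket is $eY-M_1D_y+M_2D_z$. The fields $X,Y,D_y,D_z,\p_\la$ are independent, so $M_1=M_2=0$. Then \eqref{comm} gives $W=0$.

Suppose that the planes belong to the second ruling, with generators $U+M_1\p_\mu$ and $V+M_2\p_\mu$. Their bracket has no $D_t$ or $D_z$ component, so it vanishes. Its $D_x$ and $D_y$ components give
\[
M_2=-u_y^{-1}(u_{zz}+2\mu u_{yz}+\mu^2u_{yy}),\qquad M_1=V(q)+q_\mu M_2.
\]
Its $\p_\mu$ component is $(U-q_\mu V)M_2$ plus terms of order at most two in $u$. Applying $d_v$ gives a relation $P\theta=0$ in which $P$ has symbol
\[
-u_y^{-1}\bigl(U(\xi)-q_\mu V(\xi)\bigr)V(\xi)^2.
\]
This nonzero product of linear forms is not divisible by $\sigma$, which contradicts (A).
\end{proof}

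The next lemma is the main tool of the paper.

\begin{lemma}\label{key}
Let $\B$ be a covering of \eqref{fam}, $J$ an interval, and $j\in\{0,1\}$. Let $\phi=\sum f_i\eta_i$ be a finite sum, where the $\eta_i$ are Cartan forms on $\B$ and $f_i\in C^\infty(\B\times J)$. Let $g\in C^\infty(\B\times J)$, and suppose that
\begin{equation}\label{hyp}
Y\phi+g\,D_yD_x^j\theta\equiv0 \quad\text{modulo the forms } D_I\theta,\ |I|\le j.
\end{equation}
Then $g=0$.
\end{lemma}

\begin{proof}
Suppose not, and shrink $\B$ and $J$ so that $g$ has no zeros. At a point of $\B$ the covectors $\phi(\la)$, $\la\in J$, span a space of bounded dimension. Choose a point $o$ where this dimension takes its largest value $l$. Near $o$ the space has a basis $\phi(\la_1),\dots,\phi(\la_l)$. Taking this basis as the $\eta_i$, we may assume that $f_i(\la_{i'})=\delta_{ii'}$.

Let $E_k$ be the span at $o$ of the covectors $D_I\theta$ with $|I|\le k$ and $D_I\eta_i$ with $|I|\le k-j$. Consider the free graded $\R[\xi]$-module with a generator $\varepsilon_0$ of degree $0$ and generators $\varepsilon_1,\dots,\varepsilon_l$ of degree $j$. The assignments $\xi^I\varepsilon_0\mapsto D_I\theta$ and $\xi^I\varepsilon_i\mapsto D_I\eta_i$ map its part of degree $k$ onto $E_k/E_{k-1}$.

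The identities $\ell\theta=0$ and \eqref{hyp} hold near $o$, so we may differentiate them. Hence this map factors through the quotient $G$ of the free module by the relations
\begin{equation}\label{rel}
\sigma\,\varepsilon_0=0,\qquad
g(\la)\,\xi_y\xi_x^j\,\varepsilon_0+(\upsilon-\la\xi_y)\sum_{i=1}^l f_i(\la)\,\varepsilon_i=0\quad(\la\in J),
\end{equation}
with all coefficients evaluated at $o$. We claim that $\dim G_k=O(k)$. Then $\dim E_k=O(k^2)$, which contradicts (B).

A finitely generated graded $\R[\xi]$-module that is annihilated by two coprime forms has components of dimension $O(k)$. We find such a pair for the submodule $G'$ generated by $\varepsilon_0$, and another for $G/G'$. Note that $\xi_y$ and $\upsilon$ are independent, because $u_y\ne0$.

Fix $\la_*\in J$. The $l+1$ functions $g(\la)$ and $(\la_*-\la)f_i(\la)$ are linearly independent on $J$. Indeed, evaluation at $\la_*$ removes $g$ from any linear relation, and the $f_i$ are independent. So we can choose $l+1$ values of $\la$ for which the second relation in \eqref{rel}, viewed as a linear system for $\xi_x^j\varepsilon_0,\varepsilon_1,\dots,\varepsilon_l$, has a determinant $\Delta(\xi_y,\upsilon)$ with $\Delta(1,\la_*)\ne0$. By Cramer's rule, $\Delta\,\xi_x^j$ annihilates $G'$. It is a product of complex linear forms, so it is coprime to $\sigma$, which also annihilates $G'$.

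In $G/G'$ we have $(\upsilon-\la_i\xi_y)\varepsilon_i=0$, so $\prod_i(\upsilon-\la_i\xi_y)$ annihilates $G/G'$. Choose values $\la_i'$ close to $\la_i$ and different from all of $\la_1,\dots,\la_l$. The matrix $(f_i(\la'_{i'}))$ is invertible, so $\prod_i(\upsilon-\la'_i\xi_y)$ also annihilates $G/G'$. The two products are coprime, and the claim follows.
\end{proof}

\begin{corollary}\label{eig}
Let $\B$ be any covering of \eqref{fam}, and let $R$ be a smooth function on a nonempty open subset of $\B\times\R$.
\begin{itemize}
\item[\rm(i)] If $Y(R)=0$, then $D_x(R)=0$.
\item[\rm(ii)] $Y(R)+u_{xy}$ is not a function of $t,y,z,\la$ alone.
\end{itemize}
\end{corollary}

\begin{proof}
At fixed $\la$ we have $d_v(Y(R))=Y(d_vR)+D_x(R)\,D_y\theta$. Apply Lemma~\ref{key} to $\phi=d_vR$. For (i) take $j=0$ and $g=D_x(R)$. If (ii) failed, \eqref{hyp} would hold with $j=1$ and $g=1$.
\end{proof}

\begin{remark}
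When $m=n=0$, the parameter in the coverings $\tau_\la\colon X(r)=Y(r)=0$ cannot be removed by gauge transformations of any order. A smooth family of isomorphisms $\tau_{\la_0}\to\tau_\la$ would pull $r$ back to a function $R$ with $Y(R)=0$ and $D_x(R)\not\equiv0$. Corollary~\ref{eig}(i) excludes this.\hfill$\diamond$
\end{remark}

\section{Recursion operator for symmetries}

Let $m=n=0$. We use the adjoint action of the Lax pair, following \cite{S,M}. Put
\[
L_1=D_t-aD_y+u_zD_x-u_{xz},\qquad L_2=bD_y+cD_z+u_yD_x-u_{xy}.
\]
Then $[X,\phi D_x]=\bigl((L_1-\la D_z)\phi\bigr)D_x$ and $[Y,\phi D_x]=\bigl((L_2-\la D_y)\phi\bigr)D_x$. By \eqref{comm} and the Jacobi identity,
\[
[L_1-\la D_z,\;L_2-\la D_y]=e\,(L_2-\la D_y)
\]
on $\E$. The linearization of \eqref{fam} is $\ell=(L_1-e)D_y-L_2D_z$. Comparing powers of $\la$ gives
\[
(L_1-e)L_2=L_2L_1,\qquad \ell=D_yL_1-D_zL_2.
\]
By the second identity, the system
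\begin{equation}\label{RO}
D_z\psi=L_1\phi,\qquad D_y\psi=L_2\phi
\end{equation}
is compatible for $\psi$ exactly when $\ell\phi=0$. By the first, its solutions satisfy $\ell\psi=0$. Thus \eqref{RO} is a recursion operator for every isospectral equation \eqref{fam}, and in particular for \eqref{Eh}.

\section{B\"acklund transformations}

\subsection{Invariance of the symbol}

\begin{theorem}\label{symbol}
Let $\B$ be a B\"acklund transformation between two scalar equations whose symbols are irreducible at every point. Then $\sigma$ and $\tilde\sigma$ are proportional on $\B$.
\end{theorem}

\begin{proof}
Fix an open subset of $\B$. Among the operators $P$ that satisfy $P\theta=\eta$ on some nonempty open part of it, choose one of least order $k_0$. If $\sigma$ divided its symbol at every point, subtracting a suitable $Q\circ\ell$ would lower the order. So on a smaller open set $\sigma$ does not divide the symbol of $P$. Inside that set choose $\tilde P$ in the same way, and take a point $o$ where neither symbol is divisible. Such points are dense, so it suffices to prove the claim at $o$.

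Let $A=\sum A^ID_I$ have constant coefficients, and suppose that $A\eta$ vanishes at $o$. Apply (A) to $AP\theta$ and to $A\tilde P\tilde\theta$. By irreducibility, both $\sigma$ and $\tilde\sigma$ divide the symbol of $A$.

If they are not proportional, their product divides it. The covectors $D_I\eta$, $|I|\le k$, then span a space of dimension at least $H_{s+\tilde s}(k)$ at $o$. By (B), they lie in a space of dimension $H_s(k+k_0)$. This is impossible for large $k$.
\end{proof}

\begin{remark}\label{compose}
Two B\"acklund transformations whose images in a middle equation $\E$ of the form \eqref{FKh} or \eqref{fam} overlap can be composed. Take their Whitney product over $\E$, and let $\eta,\eta'$ be their forms \eqref{BT}. The proof above shows that, on an open set, each of the families $\{D_I\eta\}_{|I|\le k}$ and $\{D_I\eta'\}_{|I|\le k}$ spans a space of dimension at least $H_2(k)$. Both lie in one space of dimension $H_2(k+k_0)$. For large $k$ they meet, which gives \eqref{BT} for the outer equations.\hfill$\diamond$
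\end{remark}

\subsection{The classification}

\begin{theorem}\label{main}
Two Lax-integrable equations $\E,\tilde\E$ of the form \eqref{fam} are related by a B\"acklund transformation if and only if their backgrounds are locally isomorphic.

For each local isomorphism $\varphi$, such a transformation is defined by the two equations together with the first-order system
\begin{equation}\label{std}
\tilde\pi=\varphi(\pi),\qquad \tilde\Pi_{\tilde\la}=\Pi_\la\ \text{ for all $\la$, where }(\tilde\pi,\tilde\la)=\hat\varphi(\pi,\la).
\end{equation}
Conversely, two solutions related by any B\"acklund transformation locally satisfy \eqref{std} for some $\varphi$.
\end{theorem}

\begin{proof}[Proof of necessity]
Let $\B$ be a B\"acklund transformation. By Theorem~\ref{symbol}, the two equations have the same null planes. By Lemma~\ref{unique}, $\langle\tilde X,\tilde Y\rangle=\langle X,Y\rangle$. Here $\la$ and $\tilde\la$ are projective parameters on the same ruling, so $\tilde\la$ is a fractional linear function of $\la$ with coefficients in $C^\infty(\B)$.

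Let $K,\tilde K\subset\hat\C$ be the preimages of $\LL$ and $\tilde\LL$. Both have rank three, and $K=\langle X,Y,D_x\rangle$ for $\la\ne b,\infty$. Locally $\tilde K$ is cut out by the differentials of two first integrals $R_1,R_2$ of $\tilde\LL$. Pulled back to $\B\times\R$, these are smooth functions annihilated by $X$ and $Y$. Corollary~\ref{eig}(i) gives $D_x(R_1)=D_x(R_2)=0$. Hence $K\subset\tilde K$ on a dense set, and so
\begin{equation}\label{KK}
K=\tilde K.
\end{equation}

Projecting \eqref{KK} to $\C$ gives $\ker\omega=\ker\tilde\omega$ for corresponding values of the parameters. Intersecting over all $\la$ gives $\C\cap\ker d\pi=\C\cap\ker d\tilde\pi$. Thus $\dim N=\dim\tilde N$, and $\tilde\pi$ is annihilated by $D_x$, and also by $D_y$ if $c=0$.

The total derivatives of $\tilde\pi$ with respect to the coordinates of $N$ define a map $\Phi\colon\B\to J^2(N,\tilde N)$ with values in the invertible jets. The equality $\ker\omega=\ker\tilde\omega$ expresses $\tilde\la$ through the first derivatives of $\tilde\pi$, by the formula for the prolongation of a diffeomorphism. Together with \eqref{KK}, it is exactly the system that defines isomorphisms of backgrounds, written in total derivatives. On a solution of $\B$ total derivatives become partial ones. This proves the last assertion of the theorem.

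It remains to produce an isomorphism without assuming that $\B$ has a solution. The system has finite type by Section~\ref{back}. Hence the total derivatives along $N$ are $\Phi$-related to fixed vector fields $Z_i$ in the contact distribution of $J^2(N,\tilde N)$. Locally $\Phi$ depends on finitely many coordinates, so near a point of maximal rank its image is a submanifold. The fields $Z_i$ are tangent to this submanifold, and they commute on it because total derivatives commute. Any of their integral manifolds there is the 2-jet of a local isomorphism.
\end{proof}

\begin{proof}[Proof of sufficiency]
Identify the backgrounds by $\varphi$. Then $\tilde t$ and $\tilde z$ become functions on $\E$, and so does $\tilde y$ if $c\ne0$. Write $\Pi(\tilde\la)$ for the plane $\Pi_\la$ labelled by the parameter $\tilde\la$. We show that \eqref{std} defines a tower of coverings of type (C) over $\E$.

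\emph{New independent variables.} System \eqref{std} implies
\begin{equation}\label{new}
d\tilde x=0\ \text{ on }\Pi(\infty),\qquad d\tilde y+\tilde a\,d\tilde t=0\ \text{ on }\Pi(\tilde b).
\end{equation}
The distribution $\LL=\tilde\LL$ is tangent to the section $\tilde\la=\infty$, and hence so is $\langle X,Y\rangle$. Therefore $\Pi(\infty)$ is involutive, and the first condition defines a covering by (C).

If $c\ne0$, the second condition is an identity, because $\tilde\omega=-\tilde c\,(d\tilde y+\tilde a\,d\tilde t)$ at $\tilde\la=\tilde b$.

If $c=0$, the field $Y$ projects to zero on $\hat N$. Choose $X'\in\langle X,Y\rangle$ that projects to $\p_{\tilde t}-\tilde\la\p_{\tilde z}+\tilde m\p_{\tilde\la}$. Then $[X',Y]\in\langle Y\rangle$. With $\tilde y$ as an extra coordinate, $X'-\tilde a\p_{\tilde y}$ and $Y$ span an involutive distribution, since $Y(\tilde a)=0$. This distribution is tangent to the hypersurface $\tilde\la=\tilde b$, because $Y(\tilde\la-\tilde b)=0$ and, by the definition of $\tilde m$,
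\[
(X'-\tilde a\p_{\tilde y})(\tilde\la-\tilde b)=(\tilde b-\tilde\la)(\tilde a_{\tilde y}-\tilde e).
\]
Its restriction to that hypersurface puts the second condition in \eqref{new} in the form (C).

On an open dense subset of the resulting covering, $\tilde t,\tilde x,\tilde y,\tilde z$ can serve as independent variables. For $c\neq0$ this holds because $D_x\notin\Pi(\infty)$, so $D_x\tilde x$ is generically nonzero. For $c=0$ the restrictions of $d\tilde x$ and $d\tilde y$ to $\langle D_x,D_y\rangle$ are generically nonzero. Their kernels differ, being the directions of $Y$ at two different values of the parameter. Let $\tilde D_t,\dots,\tilde D_z$ be the new total derivatives.

\emph{The Lax pair in the new variables.} The planes $\Pi(\tilde\la)$ are spanned by two vectors of degree one in $\tilde\la$. Their leading coefficients span $\Pi(\infty)=\langle\tilde D_y,\tilde D_z\rangle$. So there is a unique basis $V_1-\tilde\la\tilde D_z$, $V_2-\tilde\la\tilde D_y$ with $V_1,V_2$ independent of $\tilde\la$. The vanishing of $\tilde\omega$ on this basis, together with the second condition in \eqref{new}, gives
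\[
V_1=\tilde D_t-\tilde a\tilde D_y+A_1\tilde D_x,\qquad V_2=\tilde b\tilde D_y+\tilde c\tilde D_z+A_2\tilde D_x
\]
for some functions $A_1,A_2$. We have $A_2\ne0$, because the planes of a ruling span $\C$.

The distribution $\langle X,Y\rangle$ projects to $\tilde\LL$. It is therefore spanned by $\tilde X^0+A_1\tilde D_x$ and $\tilde Y^0+A_2\tilde D_x$. By involutivity and $\tilde W=0$, the bracket of these fields is $\tilde e$ times the second one. Its $\tilde D_x$ component gives
\begin{equation}\label{AA}
\tilde X^0(A_2)-\tilde Y^0(A_1)+A_1\tilde D_xA_2-A_2\tilde D_xA_1=\tilde e\,A_2.
\end{equation}

\emph{The new dependent variable.} Given \eqref{new}, system \eqref{std} is equivalent to
\[
\tilde D_z\tilde u=A_1,\qquad \tilde D_y\tilde u=A_2.
\]
The coefficient of $\tilde\la$ in \eqref{AA} gives $\tilde D_yA_1=\tilde D_zA_2$, so these equations define one more covering of type (C). The remaining part of \eqref{AA} is the equation $\tilde\E$ for $\tilde u$.

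We have shown that the infinite prolongation $\B$ of the system formed by $\E$, $\tilde\E$ and \eqref{std} covers $\E$. This system is symmetric in the two equations, so $\B$ also covers $\tilde\E$. Finally, the derivatives of $\tilde x,\tilde y,\tilde u$ of order at most $k$ are functions of the $k$-jet of $u$ and of $O(k^2)$ fibre coordinates. Condition \eqref{BT} follows as in Section~\ref{def}.
\end{proof}

\begin{corollary}\label{flat}
An equation \eqref{fam} is related to \eqref{FKh} by a B\"acklund transformation if and only if, on some open set, $W=0$, $c=0$, and \eqref{ode} is point equivalent to $z''=0$.
\end{corollary}

\begin{proof}
The transformation between \eqref{FKh} and \eqref{Mor} in \cite{M} covers open dense subsets of both equations. By Remark~\ref{compose} we may replace \eqref{FKh} by \eqref{Mor}, whose background is $z''=0$. The condition $W=0$ is necessary by Theorem~\ref{symbol} and Lemma~\ref{unique}. The rest is Theorem~\ref{main}.
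\end{proof}

Thus all the equations of Example~2 are related to \eqref{FKh}, while the universal hierarchy equation of Example~3 is not.

\subsection{The isospectral equations \eqref{Eh}}

\begin{theorem}\label{explicit}
Let $h$ and $\tilde h$ have no zeros. The corresponding equations \eqref{Eh} are related by a B\"acklund transformation if and only if
\begin{equation}\label{mob}
\tilde h\left(\frac{\alpha y+\beta}{\gamma y+\delta}\right)=\frac{h(y)}{\gamma y+\delta}
\end{equation}
on some interval, for constants with $\alpha\delta-\beta\gamma\ne0$. Neither equation is related to \eqref{FKh}, \eqref{Mor} or \eqref{MAS}.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem~\ref{main} and Corollary~\ref{flat}, since $c\ne0$. For the first we classify the backgrounds. They are given by $\omega=d\la=0$, where $\omega=(y-\la)(dz+\la\,dt)-h\,dy$.

Formula \eqref{mob} defines an action of $GL_2(\R)$. It is generated by the maps $\tilde y=\alpha y+\beta$, $\tilde h=Ch$, and by the map $\tilde y=1/y$, $\tilde h=h/y$. The former extend to isomorphisms by
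\[
\tilde\la=\alpha\la+\beta,\qquad \alpha\tilde t=Ct,\qquad \tilde z+\beta\tilde t=Cz,
\]
which gives $\tilde\omega=\alpha C\omega$. The latter extends by
\[
\tilde\la=1/\la,\qquad d\tilde t=dz-hy^{-1}dy,\qquad d\tilde z=dt-hy^{-2}dy,
\]
which gives $-y\la^2\tilde\omega=\omega$. So \eqref{mob} is sufficient.

For necessity, put $\Omega=\omega/h=\Omega_0+\la\Omega_1+\la^2\Omega_2$, that is,
\[
\Omega_0=y\,h^{-1}dz-dy,\qquad \Omega_1=h^{-1}(y\,dt-dz),\qquad \Omega_2=-h^{-1}dt.
\]
Then $d_N\Omega=\rho\wedge\Omega$ with $\rho=h^{-1}(dz+\la\,dt-h'dy)$. In terms of $\kappa=h'/h$,
\begin{equation}\label{rho}
\rho=\kappa\,\Omega_0+(\kappa y-1)\,\Omega_1+y(\kappa y-1)\,\Omega_2-\la\,\Omega_2.
\end{equation}
The $\Omega_i$ are independent. Hence a 1-form of degree at most two in $\la$ that is proportional to $\Omega$ for each $\la$ equals $f\Omega$, with $f$ independent of $\la$. If its degree is at most one, it vanishes. We use this fact repeatedly.

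Identify two isomorphic backgrounds. Since $\tilde\la$ is fractional linear in $\la$, the form $d\tilde\la$ is proportional to $d\la-\Theta$ with $\Theta$ quadratic in $\la$. Both parameters are constant along $\LL$, so $\Theta=f\Omega$. The Frobenius condition $d_N\Theta+\Theta\wedge\Theta_\la=0$ then gives
\[
df+f\rho-f^2\Omega_\la=0.
\]
The coefficient of $\la$ gives $f(1+2f)=0$. If $f=-\frac12$, then $\rho=-\frac12\Omega_\la$. By \eqref{rho} this requires both $\kappa=0$ and $\kappa y-1=-\frac12$, which is impossible. So $f=0$, and $\tilde\la$ is a fractional linear function of $\la$ with constant coefficients.

Using the isomorphisms above, we may now assume that $\tilde\la=\la$. Then $\tilde\Omega=g\Omega$ for a function $g$ on $N$, and $\tilde\rho=\rho+dg/g$. The coefficient of $\la$ gives $\tilde\Omega_2=\Omega_2$. Hence $g=1$ and $\tilde\rho=\rho$. Comparing the coefficients in \eqref{rho}, we get
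\[
\tilde\kappa=\kappa,\qquad \kappa\,(\tilde y-y)=0,\qquad(\kappa y-1)(\tilde y-y)=0.
\]
Therefore $\tilde y=y$, and $\tilde h$ is a constant multiple of $h$.
\end{proof}

\begin{remark}
Put $I=h^3h''$. A check on the generators above shows that $(h^2I')^2/I^3$ is invariant under \eqref{mob}. For $h=y^p$ it equals the constant $16+4/(p(p-1))$. So no two of the polynomial equations
\[
u_{ty}=u_yu_{xz}-u_zu_{xy}+y\,u_{yz}+y^p\,u_{zz},\qquad p=2,3,\dots,
\]
are related by a B\"acklund transformation. On $y>0$ the same holds for all real $p>1$.\hfill$\diamond$
\end{remark}

\subsection{Heavenly equations}

Call a second-order equation with nondegenerate symbol \emph{heavenly} if it carries a family of closed horizontal 2-forms $\Sigma(\nu)$ whose kernels are null planes depending immersively on $\nu$. Contracting a volume form with a commuting volume-preserving Lax pair of Mason--Newman type gives such a family \cite{MN,PS}. The class contains both Pleba\'nski equations, the Husain--Park equation and the general heavenly equation; see \cite{PS}.

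\begin{theorem}\label{heav}
No B\"acklund transformation relates a heavenly equation to \eqref{FKh} or to an equation of the form \eqref{fam}.
\end{theorem}

\begin{proof}
As in Corollary~\ref{flat}, it suffices to treat \eqref{fam}. Suppose that $\B$ is such a transformation. The 3-form $\Psi=d\nu\wedge\Sigma$ is closed along $\hat\C$. By Theorem~\ref{symbol}, its kernel is a Lax distribution for \eqref{fam}. By Lemma~\ref{unique}, $W=0$ and the kernel is $\langle X,Y\rangle$. Hence
\[
\Psi=\pm\exp(R)\;\iota_X\iota_Y\,(dt\wedge dx\wedge dy\wedge dz\wedge d\la)
\]
for a smooth function $R$.

Since $\Psi$ is closed and $\iota_Y\Psi=0$, its Lie derivative along $Y$ vanishes. The bracket $[Y,X]$ is a multiple of $Y$, so this says that $Y(R)+\operatorname{div}Y=0$. Explicitly,
\[
Y(R)+u_{xy}=-(b_y+c_z+n_\la).
\]
This contradicts Corollary~\ref{eig}(ii).
\end{proof}

\begin{thebibliography}{99}

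\bibitem{BFKN} S. Berjawi, E.V. Ferapontov, B. Kruglikov, V. Novikov. Second-order PDEs in 4D with half-flat conformal structure. arXiv:2002.00373.

\bibitem{Bj} J.-E. Bj\"ork. \emph{Rings of Differential Operators}. North-Holland, 1979.

\bibitem{BP} L.V. Bogdanov, M.V. Pavlov. Linearly degenerate hierarchies of quasiclassical SDYM type. J. Math. Phys. 58 (2017).

\bibitem{C1} D.M.J. Calderbank. Selfdual Einstein metrics and conformal submersions. arXiv:math/0001041.

\bibitem{C2} D.M.J. Calderbank. Selfdual 4-manifolds, projective surfaces, and the Dunajski--West construction. SIGMA 10 (2014), 035.

\bibitem{CK} D.M.J. Calderbank, B. Kruglikov. Integrability via geometry: dispersionless differential equations in three and four dimensions. arXiv:1612.02753.

\bibitem{Ca} \'E. Cartan. Sur une classe d'espaces de Weyl. Ann. Sci. \'Ecole Norm. Sup. 60 (1943), 1--16.

\bibitem{DFK} M. Dunajski, E.V. Ferapontov, B. Kruglikov. On the Einstein--Weyl and conformal self-duality equations. arXiv:1406.0018.

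\bibitem{FK} E.V. Ferapontov, K.R. Khusnutdinova. Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability. J. Math. Phys. 45 (2004), 2365--2377.

\bibitem{I} S. Igonin. Coverings and fundamental algebras for partial differential equations. arXiv:nlin/0301042.

\bibitem{IM} S. Igonin, G. Manno. On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of (1+1)-dimensional scalar evolution PDEs. arXiv:1804.04652.

\bibitem{Ko} S. Kobayashi. \emph{Transformation Groups in Differential Geometry}. Springer, 1972.

\bibitem{KSS} B.G. Konopelchenko, W.K. Schief, A. Szereszewski. Self-dual Einstein spaces and the general heavenly equation. Eigenfunctions as coordinates. Class. Quantum Grav. 38 (2021).

\bibitem{KV} I.S. Krasil'shchik, A.M. Vinogradov. Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations. Acta Appl. Math. 15 (1989), 161--209.

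\bibitem{KM15} B. Kruglikov, O. Morozov. Integrable dispersionless PDE in 4D, their symmetry pseudogroups and deformations. arXiv:1410.7104.

\bibitem{KM16} B.S. Kruglikov, O.I. Morozov. A B\"acklund transformation between the four-dimensional Mart\'{\i}nez Alonso--Shabat and Ferapontov--Khusnutdinova equations. Theoret. Math. Phys. 188 (2016), 1358--1360; arXiv:1502.00902.

\bibitem{KP} B. Kruglikov, A. Panasyuk. Veronese webs and nonlinear PDEs. arXiv:1602.07346.

\bibitem{MAS} L. Mart\'{\i}nez Alonso, A.B. Shabat. Hydrodynamic reductions and solutions of a universal hierarchy. Theoret. Math. Phys. 140 (2004), 1073--1085.

\bibitem{MN} L.J. Mason, E.T. Newman. A connection between the Einstein and Yang--Mills equations. Comm. Math. Phys. 121 (1989), 659--668.

\bibitem{M} O.I. Morozov. Isospectral deformation of the reduced quasi-classical self-dual Yang--Mills equation. arXiv preprint, December 2020.

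\bibitem{MP} O.I. Morozov, M.V. Pavlov. B\"acklund transformations between four Lax-integrable 3D equations. J. Nonlinear Math. Phys. 24 (2017), 465--468.

\bibitem{PS} A. Panasyuk, A. Szereszewski. Webs, Nijenhuis operators, and heavenly PDEs. arXiv:2211.03197.

\bibitem{S} A. Sergyeyev. A simple construction of recursion operators for multidimensional dispersionless integrable systems. J. Math. Anal. Appl. 454 (2017), 468--480.

\end{thebibliography}

\end{document}
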